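\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the SMP for dissipative systems]{A short proof of the stochastic maximum principle for dissipative systems on infinite time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the necessary stochastic maximum principle of Orrieri and Veverka for discounted control problems with jointly monotone coefficients of polynomial growth. A single explicit construction solves both adjoint equations, including the matrix-valued one, which the original proof had to bypass. The It\^o formula then gives an exact expression for the difference of two costs, and no variation equations are needed. The maximum condition is obtained for all control actions outside one null set, under an explicit bound on the discount factor. We also correct a moment bound on the second adjoint process that accompanies the original statement.
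\end{abstract}

\maketitle

\section{Introduction}

The stochastic maximum principle (SMP) says that an optimal control maximizes, at almost every instant, a function built from the state and from the solutions of certain backward equations. When the control acts on the noise and the set of actions is not convex, two backward equations are needed. This was discovered by Peng \cite{Peng}, whose proof expands the perturbed state to second order by means of two variation equations; see Yong and Zhou \cite{YZ} for a textbook account. Infinite-dimensional versions are due, among others, to Fuhrman, Hu and Tessitore \cite{FHT}, Du and Meng \cite{DM}, and Stannat and Wessels \cite{SW}. For dissipative systems, Orrieri \cite{O} treated the finite horizon, Maslowski and Veverka \cite{MV} gave sufficient conditions in the discounted case, and Orrieri, Tessitore and Veverka \cite{OTV} studied ergodic costs.

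The subject of this paper is the main theorem of Orrieri and Veverka \cite{OV}. The state solves
\begin{equation}\label{SDE}
dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t,\qquad X_0=x_0\in\R^n,
\end{equation}
the control takes values in a separable metric space $U$, and one minimizes
\begin{equation}\label{cost}
J(u)=\E\int_0^\infty e^{-rt}f(X_t,u_t)\,dt .
\end{equation}
Both $b$ and $\sigma$ may grow polynomially, subject to a joint monotonicity condition. Let
\[
H(x,u,p,q)=\ip{p}{b(x,u)}+\operatorname{Tr}\bigl[q^T\sigma(x,u)\bigr]-f(x,u)
\]
be the Hamiltonian. The theorem asserts that, if $r$ is large enough, an optimal pair $(\bar X,\bar u)$ and its adjoint processes $(p,q)$ and $P$ satisfy $\Delta_t(v)\le0$ for $v\in U$, where
\begin{equation}\label{Delta}
\begin{split}
\Delta_t(v)&:=H(\bar X_t,v,p_t,q_t)-H(\bar X_t,\bar u_t,p_t,q_t)\\
&\quad+\frac12\sum_{j=1}^d\bigl\langle P_t\bigl(\sigma^j(\bar X_t,v)-\sigma^j(\bar X_t,\bar u_t)\bigr),\,\sigma^j(\bar X_t,v)-\sigma^j(\bar X_t,\bar u_t)\bigr\rangle .
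\end{split}
\end{equation}

The proof in \cite{OV}, the only one we know under these hypotheses, has three long parts. The two variation equations are studied through five asymptotic estimates. The first adjoint equation is solved by truncating $\sigma$ and then the horizon. Finally, since no a priori estimate was available for the second adjoint equation, $P$ is defined as a bilinear form following \cite{FHT}, and the missing It\^o formula is replaced by continuity and covering arguments. None of these steps is needed here.

Our first observation is that the adjoint equations need no monotonicity of their own. They are linear, so they can be solved explicitly in terms of the fundamental matrix of the linearized state equation. Conditional moment estimates then bound $p_t$ and $P_t$ \emph{pointwise} by powers of $1+|\bar X_t|$. Once this is known, the unbounded coefficients do no harm, and the usual energy estimate controls the martingale parts. One lemma covers both equations.

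With the second adjoint equation solved, we apply the It\^o formula to $\ip{p_t}{\xi_t}+\frac12\ip{P_t\xi_t}{\xi_t}$, where $\xi=X-\bar X$ is the true difference of the states. The result is an identity
\[
J(\bar u)-J(u)=\E\int_0^\infty e^{-rt}R_t(\xi_t,u_t)\,dt,\qquad R_t(0,v)=\Delta_t(v),\qquad R_t(y,\bar u_t)=o(|y|^2).
\]
A spike variation of size $\eps$ moves the state by $O(\sqrt\eps)$, and the SMP (Theorem \ref{main}) follows by dominated convergence.

Both devices have a history. Solving a linear backward equation by a fundamental matrix and martingale representation is classical, see \cite{Ben} and \cite[Chapter 7]{YZ}. Its deterministic analogue on an infinite horizon is the Cauchy formula used by Aseev and Veliov \cite{AV} under a dominating discount. Viewing $P$ as the adjoint of the tensor square of the linearized state goes back to \cite{Peng} and is central to \cite{SW}. Formulas for the increment of the cost originate with Rozonoer \cite{Roz}; for stochastic systems see Mou and Yong \cite{MY} and Kerimkulov, \v Si\v ska and Szpruch \cite{KSS}. The closest to ours are the finite-horizon cost estimates of Ji and Xu \cite{JX} and Ji and Liu \cite{JL}, which involve both adjoint processes and serve to analyse successive approximations. Our contribution is to make these devices work under the hypotheses of \cite{OV}, where they replace the whole original argument.

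One side assertion of \cite{OV} has to be corrected. The statement there (we quote the arXiv version throughout) includes the bound $\sup_t\E|P_t|^2<\infty$. This is false in general, however large $r$ is. We prove it with the weight $e^{-rt}$, and without the weight for strictly dissipative systems.

Section 2 lists the hypotheses. Sections 3 and 4 contain the estimates for the state and for its spike variation. The adjoint equations are solved in Sections 5 and 6, and the SMP is stated and proved in Section 7. The Appendix, which is not needed for the maximum condition, discusses the discount factor and the bound on $P$.

\section{Assumptions and preliminaries}

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space, let $(\Fcal_t)$ be its completed natural filtration, and write $\E_t=\E[\,\cdot\,|\Fcal_t]$. An admissible control is any progressive process with values in $U$. We write $|\cdot|$ for the Euclidean norm of vectors, matrices and arrays, $\cS^n$ for the symmetric $n\times n$ matrices, and $\sigma^j$, $q^j$ for the columns of $\sigma$, $q$. Sums over $j$ run from $1$ to $d$. For $r>0$,
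\[
\mu(dt,d\omega):=e^{-rt}\,dt\,\mP(d\omega)
\]
is a finite measure on the progressive $\sigma$-field, with the same null sets as $dt\otimes\mP$. The space $L^2(\mu)$ is the space $L^{2,-r}_{\Fcal}$ of \cite{OV}.

\medskip
\noindent\textbf{Hypotheses.} These are the hypotheses of \cite{OV}. The maps $b,\sigma,f$ on $\R^n\times U$, with values in $\R^n$, $\R^{n\times d}$, $\R$, are Borel measurable and of class $C^2$ in $x$. There are $m,l\ge0$ and $C$ such that the following hold for all $x,y\in\R^n$, $u\in U$ and $i=0,1,2$.
\begin{itemize}
\item[(H1)] $U$ is a separable metric space.
\item[(H2)] (\textbf{Drift}) $|D_x^ib(x,u)|\le C(1+|x|)^{2m+1}$.
\item[(H3)] (\textbf{Diffusion}) $|D_x^i\sigma(x,u)|\le C(1+|x|)^{m}$.
\item[(H4)] (\textbf{Joint monotonicity}) For each $\theta>0$ there is $c_\theta\in\R$, independent of $x,y,u$, with
\[
\ip{D_xb(x,u)y}{y}+\theta\sum_j|D_x\sigma^j(x,u)y|^2\le c_\theta|y|^2 .
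\]
\item[(H5)] (\textbf{Cost}) $|D_x^if(x,u)|\le C(1+|x|)^{l}$.
\end{itemize}

Put $\nu=m+\frac12$. Increasing $l$ if necessary, we assume $l\ge2\nu$. Our condition on the discount factor, in force from now on together with (H1)--(H5), is
\begin{equation}\label{r}
r>K\max\{c_{K/2},0\},\qquad\text{where } K:=2l+\max\{6\nu,8\}.
\end{equation}
We fix $\lambda$ with $\max\{c_{K/2},0\}<\lambda<r/K$ and set $\kappa=\frac K2-\frac14$. The letter $C$ denotes constants that may change from line to line but never depend on time, on $\omega$ or on $\eps$.

Integrating (H4) with $\theta=K/2$ along a segment and using Jensen's inequality, we get
\[
\ip{y}{b(x+y,u)-b(x,u)}+\tfrac K2|\sigma(x+y,u)-\sigma(x,u)|^2\le c_{K/2}|y|^2 .
\]
Since $\kappa<K/2$ and $\lambda>c_{K/2}$, Young's inequality gives, for all $\alpha\in\R^n$ and $\beta\in\R^{n\times d}$,
\begin{equation}\label{mono}
\ip{y}{b(x+y,u)-b(x,u)+\alpha}+\kappa|\sigma(x+y,u)-\sigma(x,u)+\beta|^2\le\lambda|y|^2+C\bigl(|\alpha|^2+|\beta|^2\bigr).
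\end{equation}

Besides basic stochastic calculus and the Brownian martingale representation theorem, we use two textbook facts.
\begin{itemize}
\item[(F1)] Consider an SDE whose coefficients are progressive, and locally bounded and locally Lipschitz in $x$ uniformly in $(t,\omega)$. If they satisfy $2\ip{x}{b}+|\sigma|^2\le C(1+|x|^2)$, there is a unique continuous adapted solution on $[0,\infty)$ \cite[Theorem 3.1.1]{PR}.
\item[(F2)] Let $\cA,\cB^j$ be progressive square matrices, bounded by a continuous adapted process. Then $d\Psi=\cA\Psi\,dt+\sum_j\cB^j\Psi\,dW^j$, $\Psi_0=I$, has a unique continuous solution, the \emph{fundamental matrix} of $(\cA,\cB)$, and it is invertible at all times. See \cite[Chapter 1, Section 6]{YZ} for bounded coefficients; the general case follows by stopping.
\end{itemize}

\section{State equation}

All forward estimates come from the next lemma.

\begin{lemma}\label{forward}
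Let $d\eta_s=a_s\,ds+\beta_s\,dW_s$ be an It\^o process on $[t,\infty)$ such that
\[
\ip{\eta_s}{a_s}+\kappa|\beta_s|^2\le\lambda|\eta_s|^2+\gamma(s),
\]
where $\gamma\ge0$ is a bounded deterministic Borel function. Then
\[
\E_t\sup_{s\ge t}\bigl(e^{-\lambda(s-t)}|\eta_s|\bigr)^K\le C\Bigl(|\eta_t|^2+\int_t^\infty e^{-2\lambda(s-t)}\gamma(s)\,ds\Bigr)^{K/2}.
\]
\end{lemma}

\begin{proof}
Put $S_s=e^{-2\lambda s}|\eta_s|^2+2\int_s^\infty e^{-2\lambda\tau}\gamma(\tau)\,d\tau$ and $k=\kappa+\frac12>K/2$. Since $d\langle S\rangle_s\le4S_se^{-2\lambda s}|\beta_s|^2ds$, the It\^o formula shows that the drift of $S^k$ is at most
\[
2kS_s^{k-1}e^{-2\lambda s}\bigl(\ip{\eta_s}{a_s}+\kappa|\beta_s|^2-\lambda|\eta_s|^2-\gamma(s)\bigr)\le0 .
\]
So $S^k$ is a nonnegative local supermartingale, and the maximal inequality gives $\mP(\sup_{s\ge t}S_s>zS_t\,|\,\Fcal_t)\le z^{-k}$ for $z\ge1$. As $k>K/2$, integration in $z$ yields $\E_t\sup_{s\ge t}S_s^{K/2}\le CS_t^{K/2}$, which implies the claim.
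\end{proof}

Taking $x=0$, $\alpha=b(0,u)$ and $\beta=\sigma(0,u)$ in \eqref{mono}, we obtain
\begin{equation}\label{coerc}
\ip{y}{b(y,u)}+\kappa|\sigma(y,u)|^2\le\lambda|y|^2+C .
\end{equation}
By (F1) and Lemma \ref{forward}, equation \eqref{SDE} has a unique solution for every admissible control, and
\begin{equation}\label{state}
\E\sup_{t\ge0}\bigl(e^{-\lambda t}|X_t|\bigr)^K\le C .
\end{equation}
In particular $J$ is finite.

Now fix an admissible pair $(\bar X,\bar u)$. Its optimality will be used only in the proof of Theorem \ref{main}. Write
\[
w_t=1+|\bar X_t|,\qquad A_t=D_xb(\bar X_t,\bar u_t),\qquad B^j_t=D_x\sigma^j(\bar X_t,\bar u_t).
\]
Let $\Phi$ be the fundamental matrix of $(A,B)$ and put $\Phi_{t,s}=\Phi_s\Phi_t^{-1}$. Thus $s\mapsto\Phi_{t,s}\eta$ is the solution of the linearized state equation that starts from $\eta\in\R^n$ at time $t$. Lemma \ref{forward} applies to $\bar X$ by \eqref{coerc}, and to the columns of $\Phi_{t,\cdot}$, with $\gamma=0$, by (H4). Hence for each $t$ there is a random variable $\Gamma_t\ge1$ such that
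\begin{equation}\label{Gamma}
\frac{w_s}{w_t}+|\Phi_{t,s}|\le\Gamma_te^{\lambda(s-t)}\quad\text{for all } s\ge t,\qquad \E_t\Gamma_t^K\le C .
\end{equation}
Because $K\lambda<r$, it follows that
\begin{equation}\label{int}
\E_t\int_t^\infty e^{-r(s-t)}\bigl(\Gamma_te^{\lambda(s-t)}\bigr)^k\,ds\le C,\qquad 0\le k\le K .
\end{equation}

We say that a progressive process $h$ is \emph{of order $k$} if
\[
\E_t\int_t^\infty e^{-r(s-t)}|h_s|^2\,ds\le Cw_t^{2k}\qquad\text{for all }t\ge0 .
\]
Such a process belongs to $L^2(\mu)$, as one sees by taking $t=0$. By \eqref{Gamma} and \eqref{int}, $w^k$ is of order $k$ whenever $0\le2k\le K$.

\section{Spike variation}

Fix $v\in U$ and a progressive set $G\subset\R_+\times\Omega$ on which $w$ is bounded. For $\eps\in(0,1]$ let $E_\eps\subset\R_+$ be any Borel set of Lebesgue measure $\eps$, and define
\begin{equation}\label{spike}
G_\eps=G\cap(E_\eps\times\Omega),\qquad u^\eps=v\ \text{ on }G_\eps,\qquad u^\eps=\bar u\ \text{ elsewhere}.
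\end{equation}
Let $X^\eps$ be the corresponding state and $\xi^\eps=X^\eps-\bar X$.

\begin{proposition}\label{pspike}
The process $\rho^\eps_t:=w_t+\eps^{-1/2}|\xi^\eps_t|$ satisfies $\E(\rho_t^\eps)^K\le Ce^{K\lambda t}$.
\end{proposition}

\begin{proof}
Use \eqref{mono} with $x=\bar X_t$, $y=\xi_t^\eps$, $u=u_t^\eps$ and
\[
\alpha=b(\bar X_t,u^\eps_t)-b(\bar X_t,\bar u_t),\qquad \beta=\sigma(\bar X_t,u^\eps_t)-\sigma(\bar X_t,\bar u_t).
\]
These two terms are bounded and vanish for $t\notin E_\eps$. So Lemma \ref{forward} applies to $\xi^\eps$ with $\gamma=C\chi_{E_\eps}$ and gives $\E|\xi_t^\eps|^K\le C\eps^{K/2}e^{K\lambda t}$. The bound for $w$ is \eqref{state}.
\end{proof}

\section{First adjoint equation}

We begin with a lemma that will serve for both adjoint equations. Let $V$ be a finite-dimensional Euclidean space, and let ${}^*$ denote the adjoint of a linear map of $V$. Consider
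\begin{equation}\label{BSDE}
-dY_t=\Bigl(\cA_t^*Y_t+\sum_j(\cB^j_t)^*Z^j_t+g_t-rY_t\Bigr)dt-\sum_jZ_t^j\,dW^j_t,\qquad t\ge0 .
\end{equation}
A solution consists of a continuous adapted $Y$ and a progressive $Z$ that satisfy the equation on every bounded interval.

\begin{lemma}\label{backward}
Let $\cA,\cB^j$ be progressive linear maps of $V$ with fundamental matrix $\Psi$, and suppose that
\[
|\cA_t|+\sum_j|\cB^j_t|^2\le Cw_t^{2\nu},\qquad |\Psi_s\Psi_t^{-1}|\le C\bigl(\Gamma_te^{\lambda(s-t)}\bigr)^2\quad(s\ge t).
\]
Let $g$ be progressive with $|g|\le w^\nu h$, where $h$ is of order $k\ge0$ and $2k+4\nu\le K$. Then \eqref{BSDE} has a unique solution $(Y,Z)$ in $L^2(\mu)$. It satisfies
\begin{equation}\label{formula}
Y_t=\E_t\int_t^\infty e^{-r(s-t)}(\Psi_s\Psi_t^{-1})^*g_s\,ds,\qquad |Y_t|\le Cw_t^{k+\nu},
\end{equation}
and $Z$ is of order $k+2\nu$.
\end{lemma}

\begin{proof}
For any It\^o process $dY=a\,dt+\sum_jZ^jdW^j$, the product rule gives
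\begin{equation}\label{product}
d\bigl(e^{-rt}\Psi^*Y\bigr)=e^{-rt}\Psi^*\Bigl[\Bigl(a+\cA^*Y+\sum_j(\cB^j)^*Z^j-rY\Bigr)dt+\sum_j\bigl(Z^j+(\cB^j)^*Y\bigr)dW^j\Bigr].
\end{equation}
As $\Psi$ is invertible, $(Y,Z)$ solves \eqref{BSDE} if and only if
\begin{equation}\label{M}
M_t=e^{-rt}\Psi_t^*Y_t+\int_0^te^{-rs}\Psi_s^*g_s\,ds
\end{equation}
is a local martingale.

\emph{Existence.} By \eqref{Gamma}, $|\Psi_s\Psi_t^{-1}||g_s|\le Cw_t^\nu(\Gamma_te^{\lambda(s-t)})^{\nu+2}h_s$. Since $2\nu+4\le K$, the Cauchy--Schwarz inequality and \eqref{int} give
\begin{equation}\label{CS}
\E_t\int_t^\infty e^{-r(s-t)}|\Psi_s\Psi_t^{-1}||g_s|\,ds\le Cw_t^{k+\nu}.
\end{equation}
In particular the martingale $M_t:=\E_t\int_0^\infty e^{-rs}\Psi_s^*g_s\,ds$ is well defined, and by martingale representation it is an It\^o process. Define $Y$ by \eqref{M}. Then $Y$ is an It\^o process too, and together with its diffusion coefficient $Z$ it solves \eqref{BSDE}. The formula in \eqref{formula} holds by construction. The bound follows from \eqref{CS}, and by continuity it holds almost surely for all $t$ at once.

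\emph{Estimate of $Z$.} The drift of $e^{-rs}|Y_s|^2$ is $e^{-rs}$ times
\[
|Z|^2+r|Y|^2-2\Bigl\langle Y,\cA^*Y+\sum_j(\cB^j)^*Z^j+g\Bigr\rangle\ \ge\ \tfrac12|Z|^2-Cw^{2\nu}|Y|^2-h^2 .
\]
Hence, for $\tau$ in a localizing sequence of bounded stopping times $\tau\ge t$,
\[
\frac12\,\E_t\int_t^\tau e^{-r(s-t)}|Z_s|^2ds\le C\,\E_t\bigl[e^{-r(\tau-t)}w_\tau^{2k+2\nu}\bigr]+\E_t\int_t^\infty e^{-r(s-t)}\bigl(Cw_s^{2k+4\nu}+h_s^2\bigr)ds .
\]
By \eqref{Gamma} and \eqref{int}, the right-hand side is at most $Cw_t^{2k+4\nu}$. Letting $\tau\uparrow\infty$ shows that $Z$ is of order $k+2\nu$. Thus $Y,Z\in L^2(\mu)$.

\emph{Uniqueness.} Let $(Y,Z)\in L^2(\mu)$ solve \eqref{BSDE} with $g=0$. The local martingale $M=e^{-rt}\Psi^*Y$ and its integrand in \eqref{product} are both bounded by
\[
Ce^{-rt}\bigl(\Gamma_0e^{\lambda t}\bigr)^{\nu+2}\bigl(|Y_t|+|Z_t|\bigr).
\]
Recall that $2(\nu+2)\le K$ and $K\lambda<r$. The Cauchy--Schwarz inequality therefore gives $\E\langle M\rangle_\infty^{1/2}<\infty$ and $\int_0^\infty\E|M_t|\,dt<\infty$. By the first bound $M$ is a martingale, so $\E|M_t|$ is nondecreasing. The second bound then forces $M=0$. Hence $Y=0$ and $Z=0$.
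\end{proof}

The first adjoint equation is
\begin{equation}\label{first}
-dp_t=\Bigl(A_t^Tp_t+\sum_j(B^j_t)^Tq^j_t-D_xf(\bar X_t,\bar u_t)-rp_t\Bigr)dt-\sum_jq^j_t\,dW^j_t .
\end{equation}

\begin{theorem}\label{tfirst}
Equation \eqref{first} has a unique solution $(p,q)$ in $L^2(\mu)$. Moreover $|p_t|\le Cw_t^l$, and $q$ is of order $l+\nu$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{backward} with $V=\R^n$, $(\cA,\cB,\Psi)=(A,B,\Phi)$, $g=-D_xf(\bar X,\bar u)$, $h=Cw^{l-\nu}$ and $k=l-\nu$.
\end{proof}

We write $D_xH_t$ and $D_x^2H_t$ for the derivatives of $H$ at $(\bar X_t,\bar u_t,p_t,q_t)$. The bracket in \eqref{first} is then $D_xH_t-rp_t$.

\section{Second adjoint equation}

The second adjoint equation, for $\cS^n$-valued processes $P$ and $Q^j$, is
\begin{equation}\label{second}
\begin{split}
-dP_t&=\Bigl(A_t^TP_t+P_tA_t+\sum_j\bigl[(B_t^j)^TP_tB_t^j+(B_t^j)^TQ_t^j+Q_t^jB_t^j\bigr]\\
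&\qquad+D_x^2H_t-rP_t\Bigr)dt-\sum_jQ^j_t\,dW_t^j .
\end{split}
\end{equation}

\begin{theorem}\label{tsecond}
Equation \eqref{second} has a unique solution $(P,Q)$ in $L^2(\mu)$. Moreover $|P_t|\le Cw_t^{l+2\nu}$, and for all $\eta,\eta'\in\R^n$,
\begin{equation}\label{P}
\ip{P_t\eta}{\eta'}=\E_t\int_t^\infty e^{-r(s-t)}\ip{D_x^2H_s\,\Phi_{t,s}\eta}{\Phi_{t,s}\eta'}\,ds .
\end{equation}
\end{theorem}

\begin{proof}
On $V=\cS^n$, with the trace scalar product, let
\[
\cA S=AS+SA^T+\sum_jB^jS(B^j)^T,\qquad \cB^jS=B^jS+S(B^j)^T .
\]
Then \eqref{second} is \eqref{BSDE} with $g=D_x^2H$. By the product rule, the fundamental matrix of $(\cA,\cB)$ is the map $\Psi_tS=\Phi_tS\Phi_t^T$. The bounds on $\cA$, $\cB$ and $\Psi$ required in Lemma \ref{backward} follow from (H2), (H3) and \eqref{Gamma}. By Theorem \ref{tfirst},
\[
|g|\le C\bigl(w^{2\nu}|p|+w^\nu|q|+w^l\bigr)\le Cw^\nu\bigl(w^{l+\nu}+|q|\bigr),
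\]
and the last bracket is of order $k=l+\nu$. Since $2k+4\nu=2l+6\nu\le K$, the lemma applies. Formula \eqref{formula} becomes \eqref{P}.
\end{proof}

\begin{remark}
Formula \eqref{P} is the definition of $P$ in \cite{OV}, so the two processes coincide.
\end{remark}

\section{Necessary stochastic maximum principle}

\begin{theorem}\label{main}
Assume (H1)--(H5) and \eqref{r}, and let $(\bar X,\bar u)$ be an optimal pair. Let $(p,q)$ be the unique solution of \eqref{first} in $L^2(\mu)$, and let $P$ be the continuous adapted $\cS^n$-valued process given by \eqref{P}. Then, outside a single $dt\otimes\mP$-null set, the quantity \eqref{Delta} satisfies
\[
\Delta_t(v)\le0\qquad\text{for every }v\in U .
\]
Furthermore, $|P_t|\le C(1+|\bar X_t|)^{l+2m+1}$ and $\sup_{t\ge0}e^{-rt}\,\E|P_t|^2<\infty$.
\end{theorem}

We first compute the difference of two costs. For $\varphi=b,\sigma^j,f,H$ put
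\[
\delta\varphi_t(y,v)=\varphi(\bar X_t+y,v)-\varphi(\bar X_t,\bar u_t),
\]
where the last two arguments of $H$ are frozen at $(p_t,q_t)$. Omitting the arguments $(y,v)$ on the right, define
\begin{equation}\label{R}
\begin{split}
R_t(y,v)&=\delta H_t-\ip{D_xH_t}{y}-\tfrac12\ip{D_x^2H_t\,y}{y}+\ip{P_ty}{\delta b_t-A_ty}\\
&\quad+\sum_j\bigl\langle Q_t^jy+\tfrac12P_t(\delta\sigma_t^j+B_t^jy),\ \delta\sigma^j_t-B^j_ty\bigr\rangle .
\end{split}
\end{equation}
Let $\Theta=1+|p|+|q|+|P|+|Q|$, which belongs to $L^2(\mu)$. For each $(t,\omega)$ the function $R$ has three properties.
\begin{itemize}
\item[(a)] $R_t(0,v)=\Delta_t(v)$.
\item[(b)] $R_t(y,\bar u_t)=o(|y|^2)$ as $y\to0$. Indeed, for $v=\bar u_t$ the first three terms form a second-order Taylor remainder, and each other term is the product of a factor $O(|y|)$ and a factor $O(|y|^2)$.
\item[(c)] $R_t(\cdot,v)$ is $C^2$, and $|D_y^iR_t(y,v)|\le C\Theta_t(w_t+|y|)^{l+2}$ for $i=0,1,2$. Indeed, $R$ is affine in $(p,q,P,Q)$, and its coefficients obey this growth bound by (H2), (H3), (H5) and $l\ge2\nu$.
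\end{itemize}

\begin{proposition}\label{pcost}
For every admissible pair $(X,u)$, with $\xi=X-\bar X$,
\[
J(\bar u)-J(u)=\int R_t(\xi_t,u_t)\,d\mu .
\]
\end{proposition}

\begin{proof}
Evaluate every $\delta\varphi_t$ at $(\xi_t,u_t)$, so that $d\xi=\delta b\,dt+\sum_j\delta\sigma^jdW^j$. By \eqref{first}, the drift of $e^{-rt}\ip{p}{\xi}$ is $e^{-rt}$ times
\[
\ip{p}{\delta b}+\sum_j\ip{q^j}{\delta\sigma^j}-\ip{D_xH}{\xi}=\delta f+\delta H-\ip{D_xH}{\xi}.
\]
By \eqref{second}, the drift of $\frac12e^{-rt}\ip{P\xi}{\xi}$ is $e^{-rt}$ times
\begin{multline*}
\ip{P\xi}{\delta b-A\xi}-\tfrac12\ip{D_x^2H\,\xi}{\xi}\\
+\sum_j\Bigl(\ip{Q^j\xi}{\delta\sigma^j-B^j\xi}+\tfrac12\ip{P\delta\sigma^j}{\delta\sigma^j}-\tfrac12\ip{PB^j\xi}{B^j\xi}\Bigr).
\end{multline*}
The two expressions add up to $\delta f+R$. Put $L_t=e^{-rt}\bigl(\ip{p_t}{\xi_t}+\frac12\ip{P_t\xi_t}{\xi_t}\bigr)$. Since $L_0=0$, along a localizing sequence of bounded stopping times $\tau\uparrow\infty$ we have
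\[
\E L_\tau=\E\int_0^\tau e^{-rt}\bigl(\delta f_t+R_t(\xi_t,u_t)\bigr)dt .
\]
By \eqref{state}, $w_t+|\xi_t|\le\Lambda e^{\lambda t}$ for a random variable $\Lambda\ge1$ with $\E\Lambda^K<\infty$. The pointwise bounds on $p$ and $P$, together with $l+2\nu+2\le K$, give $|L_t|\le C\Lambda^Ke^{-(r-K\lambda)t}$. Hence $\E L_\tau\to0$. Also $(w+|\xi|)^{l+2}\in L^2(\mu)$, so $\delta f$ and $R$ are $\mu$-integrable by (H5) and (c). Let $\tau\uparrow\infty$ and note that $\int\delta f\,d\mu=J(u)-J(\bar u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $P$ follow from Theorem \ref{tsecond} and \eqref{state}, since $2l+4\nu\le K$.

Fix $v\in U$ and suppose that $\mu(\Delta(v)>0)>0$. For $N\in\mathbb N$ let
\[
G=\{(t,\omega):\Delta_t(v)\ge1/N,\ w_t+\Theta_t\le N\},\qquad I=\{t:e^{-rt}\,\mP\bigl((t,\cdot)\in G\bigr)\ge1/N\},
\]
and fix $N$ so large that $I$ has positive Lebesgue measure. Let $\eps\to0$ along the powers of $1/2$. For small $\eps$ choose $E_\eps\subset I$ of measure $\eps$, and define $u^\eps$ by \eqref{spike}. Then $\mu(G_\eps)\ge\eps/N$.

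\emph{On the spike.} By (a), (c) and the mean value theorem, on $G_\eps$ we have
\[
R_t(\xi_t^\eps,u_t^\eps)\ge 1/N-C\eps^{1/2}(\rho_t^\eps)^{l+3}.
\]
By Proposition \ref{pspike}, $e^{-rt}\,\E(\rho_t^\eps)^{l+3}\le C$. Integrating, we obtain
\begin{equation}\label{on}
\int_{G_\eps}R_t(\xi_t^\eps,u_t^\eps)\,d\mu\ge\eps/N^2-C\eps^{3/2}.
\end{equation}

\emph{Off the spike.} Here $u^\eps=\bar u$. Write
\[
|R_t(y,\bar u_t)|=\vartheta_t(y)\,(w_t+|y|)^{l+2}|y|^2,\qquad\vartheta_t(0):=0 .
\]
By (b), $\vartheta_t(y)\to0$ as $y\to0$, and $R_t(\cdot,\bar u_t)$ vanishes at $0$ together with its gradient. Taylor's formula and (c) then give $\vartheta_t(y)\le C\Theta_t$. By Proposition \ref{pspike}, $\int|\xi^\eps|^2d\mu\le C\eps$. This is summable along our sequence, so $\xi^\eps\to0$ $\mu$-a.e., and dominated convergence gives $\vartheta(\xi^\eps)\to0$ in $L^2(\mu)$. Since $2l+8\le K$, Proposition \ref{pspike} also shows that $(\rho^\eps)^{l+4}$ is bounded in $L^2(\mu)$. Therefore
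\begin{equation}\label{off}
\int|R_t(\xi^\eps_t,\bar u_t)|\,d\mu\le\eps\,\|\vartheta(\xi^\eps)\|_{L^2(\mu)}\,\|(\rho^\eps)^{l+4}\|_{L^2(\mu)}=o(\eps).
\end{equation}

Proposition \ref{pcost}, \eqref{on} and \eqref{off} give $J(\bar u)-J(u^\eps)\ge\eps/N^2-o(\eps)$. This is positive for small $\eps$, contrary to optimality. Hence $\Delta(v)\le0$ $\mu$-a.e., for each $v$.

\emph{One null set.} We can write $\Delta_t(v)=F_v(\zeta_t)$, where
\[
\zeta_t=\bigl(\bar X_t,\ p_t,\ q_t,\ P_t,\ \sigma(\bar X_t,\bar u_t),\ H(\bar X_t,\bar u_t,p_t,q_t)\bigr)
\]
takes values in a Euclidean space and each $F_v$ is deterministic and continuous. By the Lindel\"of property, the union of the open sets $\{F_v>0\}$, $v\in U$, is the union of countably many of them. Each of these is avoided by $\zeta$ $\mu$-a.e., and so is their union.
\end{proof}

\appendix
\section{The discount factor and the bound on $P$}

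\subsection{An example}\label{example}
Let $U$ be a single point, $n=d=1$, $b(x)=x$, $\sigma=0$, $x_0=1$ and $f(x)=x^l$, with $l\ge4$ even. The hypotheses hold with $m=0$ and $c_\theta=1$. The only control is optimal, $\bar X_t=e^t$ and $\Phi_{t,s}=e^{s-t}$. For $r\le l$ the cost is infinite and the integral in \eqref{P} diverges. For $r>l$,
\begin{equation}\label{Pex}
P_t=-\frac{l(l-1)}{r-l}\,e^{(l-2)t}.
\end{equation}
Moreover, if $r>l$ and $(p,q)\in L^2(\mu)$ solves \eqref{first}, then taking expectations gives
\[
\E p_t=ae^{(r-1)t}-\frac{l}{r-l}\,e^{(l-1)t}\qquad\text{for some }a\in\R .
\]
This is square integrable with the weight $e^{-rt}$ only if $r>2l-2$.

\subsection{Conditions on the discount factor}
The theorem of \cite{OV} is stated for an unspecified large $r$. The appendix of that paper proposes the condition
\[
r>64(2m+1)\max\bigl\{0,\ \max_{\theta}c_\theta\bigr\},
\]
where $\theta$ runs over a finite list containing $7$, $3l-1$ and $8m+3$. With our normalization $l\ge2m+1$ we have $K/2\le\max\{5l/2,\,l+4\}\le\max\{7,\,3l-1\}$. So, whether or not $l$ had to be increased, $K/2$ does not exceed the largest index in that list. A constant that works in (H4) for one index works for all smaller ones. Also $K\le64(2m+1)$ if $l\le28(2m+1)$. In this range, therefore, \eqref{r} allows every $r$ allowed in \cite{OV}.

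For large $l$ a factor that grows like $2l$, as in \eqref{r}, cannot be avoided. In the example above, $l=34$ and $r=65$ satisfy the condition of \cite{OV}, but \eqref{first} has no solution in $L^2(\mu)$.

\subsection{The unweighted bound on $P$}
By \eqref{Pex}, the bound $\sup_t\E|P_t|^2<\infty$ can fail for every $r$ under (H1)--(H5). By Theorem \ref{main}, it does hold whenever $\sup_t\E|\bar X_t|^{2l+4\nu}<\infty$.

This is the case if $c_{K/2}<0$. Indeed, \eqref{coerc} then holds with some $\lambda'<0$ in place of $\lambda$. Repeating the proof of Lemma \ref{forward} on $[0,T]$, with $\lambda'$ and with $\int_s^T$ in the definition of $S$, we get
\[
\E|\bar X_T|^K\le C\bigl(e^{2\lambda'T}|x_0|^2+1/|\lambda'|\bigr)^{K/2},
\]
which is bounded in $T$. For such systems \eqref{r} allows every $r>0$.

\begin{thebibliography}{99}

\bibitem{AV} S.~M. Aseev and V.~M. Veliov. Maximum principle for infinite-horizon optimal control problems with dominating discount. \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. B}, 19:43--63, 2012.

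\bibitem{Ben} A. Bensoussan. Lectures on stochastic control. In \emph{Nonlinear Filtering and Stochastic Control (Cortona, 1981)}, Lecture Notes in Math. 972. Springer, 1982.

\bibitem{DM} K. Du and Q. Meng. A maximum principle for optimal control of stochastic evolution equations. \emph{SIAM J. Control Optim.}, 51(6):4343--4362, 2013.

\bibitem{FHT} M. Fuhrman, Y. Hu and G. Tessitore. Stochastic maximum principle for optimal control of SPDEs. \emph{Appl. Math. Optim.}, 68(2):181--217, 2013.

\bibitem{JL} S. Ji and X. Liu. Soft-update MSA for nonconvex stochastic optimal control: theory and algorithms. arXiv:2610.30585, 2026.

\bibitem{JX} S. Ji and R. Xu. Global convergence of successive approximations for non-convex stochastic optimal control problems. arXiv:2207.01876, 2022.

\bibitem{KSS} B. Kerimkulov, D. \v Si\v ska and \L. Szpruch. A modified MSA for stochastic control problems. \emph{Appl. Math. Optim.}, 84:3417--3436, 2021.

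\bibitem{MV} B. Maslowski and P. Veverka. Sufficient stochastic maximum principle for discounted control problem. \emph{Appl. Math. Optim.}, 70(2):225--252, 2014.

\bibitem{MY} L. Mou and J. Yong. A variational formula for stochastic controls and some applications. \emph{Pure Appl. Math. Q.}, 3(2):539--567, 2007.

\bibitem{O} C. Orrieri. A stochastic maximum principle with dissipativity conditions. arXiv:1309.7757, 2013.

\bibitem{OTV} C. Orrieri, G. Tessitore and P. Veverka. Ergodic maximum principle for stochastic systems. \emph{Appl. Math. Optim.}, 79(3):567--591, 2019.

\bibitem{OV} C. Orrieri and P. Veverka. Necessary stochastic maximum principle for dissipative systems on infinite time horizon. \emph{ESAIM Control Optim. Calc. Var.}, 23(1):337--371, 2017. arXiv:1503.07760.

\bibitem{Peng} S. Peng. A general stochastic maximum principle for optimal control problems. \emph{SIAM J. Control Optim.}, 28(4):966--979, 1990.

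\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Math. 1905. Springer, 2007.

\bibitem{Roz} L.~I. Rozonoer. L.~S. Pontryagin's maximum principle in the theory of optimum systems, I. \emph{Automat. Remote Control}, 20, 1959.

\bibitem{SW} W. Stannat and L. Wessels. Peng's maximum principle for stochastic partial differential equations. arXiv:2105.05194, 2021.

\bibitem{YZ} J. Yong and X.~Y. Zhou. \emph{Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.

\end{thebibliography}

\end{document}
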